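\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{Sumsets and convex hull: stability and different summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matolcsi and Ruzsa bounded $|A+kB|$ from below when $B\subset\R^d$ is $d$-dimensional and $A$ lies in its convex hull. B\"or\"oczky, Santos and Serra determined the pairs that attain the bound. We prove a stability version of their theorem, in which both the range and the error term are optimal for every $d\geq 2$ and $k\geq 1$. It rests on a sharp refinement of the Matolcsi--Ruzsa bound. We also extend the bound and its equality case to $A+B_1+\dots+B_k$, where $A$ lies in the convex hull of each $B_i$. This answers a question of Matolcsi and Ruzsa, without their assumption that the convex hulls are nested.
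\end{abstract}

\section{Introduction}

We study finite subsets of $\R^d$ whose sum is nearly as small as their dimension permits. We write $[X]$ for the convex hull of $X$, $kX$ for the sum of $k$ copies of $X$, and $e_1,\dots,e_d$ for the standard basis, and we put $\N=\{0,1,2,\dots\}$. A set is $d$-dimensional if its affine hull is $\R^d$. Sets denoted by $A$, $B$, $B_i$ or $C_i$ are finite and non-empty.

G. Freiman \cite{Fre} showed that $|A+A|\geq (d+1)|A|-\binom{d+1}{2}$ for $d$-dimensional $A$. M. Matolcsi and I.Z. Ruzsa \cite{MR} found the following extension.

\begin{theo}[Matolcsi--Ruzsa]
\label{MRthm}
Let $B\subset\R^d$ be $d$-dimensional, $A\subset[B]$ and $k\geq 1$. Then
\[
|A+kB|\geq \binom{d+k}{k}|A|-k\binom{d+k}{k+1}.
\]
\end{theo}

We measure the excess over this bound by
\[
\delta(A;B_1,\dots,B_k)=|A+B_1+\dots+B_k|-\binom{d+k}{k}|A|+k\binom{d+k}{k+1},
\]
which we shorten to $\delta_k(A,B)$ if every $B_i$ equals $B$. A pair as in Theorem~\ref{MRthm} is \emph{$k$-critical} if $\delta_k(A,B)=0$.

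The main theorem of K.J. B\"or\"oczky, F. Santos and O. Serra \cite{BSS} lists the $k$-critical pairs. They form six families, built on simplices, prisms over simplices, parallelograms and iterated pyramids. The case $A=B$ was recently applied by D. Han and Q. Zhong \cite{HZ} to the growth of iterated sumsets.

Our first aim is to show that a pair remains close to a critical one as long as its excess is below a threshold linear in $|B|$. This needs two definitions. Let $\Lambda(B)$ be the group generated by $B-B$.
\begin{itemize}
\item The \emph{classes} of $A$ are its non-empty intersections with the cosets of $\Lambda(B)$. A \emph{rearrangement} of $A$ is obtained by translating each class by its own vector, keeping different classes in different cosets. This changes neither $|A|$ nor $|A+kB|$.
\item The set $B$ is \emph{exceptional} if $d\geq2$ and $B$ is affinely equivalent to the $(d+8)$-element set
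$\{ie_1+je_2:\ i,j\in\N,\ i+j\leq 3\}\cup\{e_3,\dots,e_d\}$.
\end{itemize}

\begin{theo}
\label{stability}
Let $d,k\geq1$, let $B\subset\R^d$ be $d$-dimensional and not exceptional, and let $A\subset[B]$. Suppose that
\begin{equation}
\label{range}
\delta_k(A,B)<\frac{|B|-d-4}{3}\binom{d+k-1}{d}.
\end{equation}
Then there is a $k$-critical pair $(A^*,B)$ such that $A^*$ lies on $d$ parallel lines, $A^*$ contains both $B$ and a rearrangement $A'$ of $A$, and
\begin{equation}
\label{error}
|A^*\setminus A'|\leq \delta_k(A,B)\Big/\binom{d+k-1}{d}.
\end{equation}
If $A\subset B+\Lambda(B)$, one can take $A'=A$, with $A^*$ a union of $d$ arithmetic progressions having the same difference.
\end{theo}

Equality can hold in \eqref{error}. For all $d\geq2$ and $k\geq1$, the theorem becomes false if we allow equality in \eqref{range}, or if we admit the exceptional set. The rearrangement cannot be omitted in general.

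The proof rests on a refinement of Theorem~\ref{MRthm} that is valid for all pairs. If $\Lambda(B)$ has rank $d$, so that it is a lattice, let $v(B)=d!\operatorname{vol}[B]/\det\Lambda(B)$. Otherwise let $v(B)=\infty$. Writing $m(A,B)$ for the number of classes of $A$, we put
\[
\eta(A,B)=m(A,B)\,v(B)+d-|A|,\qquad c(B)=|B|-d-1.
\]
We omit the arguments of $v$, $m$, $\eta$ and $c$ when they are clear.

\begin{theo}
\label{bound}
Let $d,k\geq1$, let $B\subset\R^d$ be $d$-dimensional, and let $A\subset[B]$. Then $\eta\geq0$ and
\begin{equation}
\label{boundeq}
\delta_k(A,B)\geq\sum_{j=1}^k\binom{d+k-1-j}{d-1}\min\{\eta,\,jc\}.
\end{equation}
Equality is attained for all prescribed values of $d$, $k$, $|A|\geq|B|\geq d+2$ and $\eta\in\N\cup\{\infty\}$.
\end{theo}

A different refinement, in terms of the $h$-vector of a triangulation of $B$, is given in \cite{BSS}. Its extra term vanishes when all triangulations of $B$ are stacked, whatever the arithmetic of $A$ and $B$. Theorem~\ref{bound} leads to a single equation that describes all six families of critical pairs.

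\begin{coro}
\label{critical}
Let $d,k\geq1$, let $B\subset\R^d$ be $d$-dimensional, and let $A\subset[B]$. The pair $(A,B)$ is $k$-critical if and only if
\[
|A|=m(A,B)\,v(B)+d.
\]
In this case $B\subset A=(A+\Lambda(B))\cap[B]$.
\end{coro}

The last equality, and the fact that criticality does not depend on $k$, are obtained in \cite{BSS} as consequences of the classification. Our proof does not use the classification.

Our second aim concerns different summands. Matolcsi and Ruzsa \cite[Problem 1.8]{MR} asked whether their bound holds for $A+B_1+\dots+B_k$ when $A\subset[B_1]\subset\dots\subset[B_k]$. We show that it does, with no nesting required, and we determine the case of equality.

\begin{theo}
\label{different}
Let $B_1,\dots,B_k\subset\R^d$ be $d$-dimensional, and let $A\subset[B_1]\cap\dots\cap[B_k]$. Then
\begin{equation}
\label{differenteq}
|A+B_1+\dots+B_k|\geq\binom{d+k}{k}|A|-k\binom{d+k}{k+1},
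\end{equation}
with equality if and only if every pair $(A,B_i)$ is $1$-critical. Moreover,
\begin{equation}
\label{monotone}
\delta(A;B_1,\dots,B_k)\geq\delta_1(A,B_i)\qquad\text{for }i=1,\dots,k.
\end{equation}
\end{theo}

By \eqref{monotone}, the case $k=1$ of Theorems~\ref{stability} and~\ref{bound} also gives stability for \eqref{differenteq}. For a single set, these two theorems yield the following.

\begin{coro}
\label{AA}
Let $A\subset\R^d$ be $d$-dimensional.
\begin{description}
\item{(i)} If $|2A|<(d+2)|A|-\binom{d+2}{2}$, then $v(A)\leq|2A|-d|A|+\binom d2$.
\item{(ii)} If $|2A|<(d+\frac43)|A|-\frac16(3d^2+5d+8)$ and $A$ is not exceptional, then $A$ is covered by $d$ arithmetic progressions with the same difference, having at most $|2A|-d|A|+\binom{d+1}2$ terms altogether.
\end{description}
\end{coro}

For $d=1$, part (i) is Freiman's $3k-4$ theorem. Part (ii) was proved by Y.V. Stanchescu \cite{Sta} for $A\subset\Z^d$ with $|A|>3\cdot4^d$. That result is the closest predecessor of Theorem~\ref{stability}, which removes the size condition and allows two sets and any $k$. For two planar sets, with no hypothesis on convex hulls, related results are due to D. Grynkiewicz and O. Serra \cite{GS} and to D. Grynkiewicz \cite{Gry}. For sets of integers, estimates of the form \eqref{boundeq} go back to V.F. Lev and P.Y. Smeliansky \cite{LS} and to V.F. Lev \cite{Lev}.

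Our main tool is Castelnuovo's method of generic hyperplane sections, in the higher-dimensional form of J. Harris \cite{Har}. Indeed, for $A=B\subset\Z^d$, inequality \eqref{boundeq} is their estimate for the Hilbert function, applied to the toric variety of $A$. The method was brought to lattice polytopes by R.P. Stanley \cite{St91}; see also J. Hofscheier, L. Katth\"an and B. Nill \cite{HKN}. Here we adapt it to an arbitrary set $A$ inside the convex hull, to sections with different supports, and to sets that lie in no lattice.

Section~\ref{secdim1} looks at dimension one and gives the extremal examples. Section~\ref{secgeneric} contains the facts about generic polynomials from which we derive \eqref{differenteq} in Section~\ref{secineq}, and Theorem~\ref{bound} in Section~\ref{secbound}. The equality cases are settled in Section~\ref{seccritical}, and Theorem~\ref{stability} is proved in Section~\ref{secstability}.

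\section{Dimension one and the extremal examples}
\label{secdim1}

If $B\subset\Z$ has minimum $0$, maximum $\ell$ and greatest common divisor $1$, the classical approach is to reduce modulo $\ell$ and apply Kneser's theorem. In terms of polynomials, one works modulo $x^\ell-1$. We shall work instead modulo a polynomial $\sum_{b\in B}t_bx^b$ with indeterminate coefficients. The quotient is then a field extension of degree $\ell$ without intermediate fields, and it plays the role of a group of prime order. In dimension $d$ we make $d$ such reductions in succession.

The extremal examples are pyramids over sets of dimension one or two. The bound in Theorem~\ref{MRthm} equals
\begin{equation}
\label{altbound}
\binom{d+k+1}{d}+(|A|-d-1)\binom{d+k}{d},
\end{equation}
which is the coefficient of $z^{k+1}$ in $(1+(|A|-d-1)z)/(1-z)^{d+1}$. Let $B_0\subset A_0\subset\R^q$, and form $A,B\subset\R^d$ by adjoining $e_{q+1},\dots,e_d$ to both sets. Sorting $A+kB$ by its last $d-q$ coordinates shows that this operation divides the series $1+\sum_{k\geq0}|A_0+kB_0|z^{k+1}$ by $(1-z)^{d-q}$. Hence
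\begin{equation}
\label{pyramid}
\sum_{k\geq1}\delta_k(A,B)z^k=(1-z)^{q-d}\sum_{k\geq1}\delta_k(A_0,B_0)z^k,
\end{equation}
where the excess on the right is taken in dimension $q$.

\medskip
\noindent\emph{Equality in \eqref{boundeq} and \eqref{error}.}
Let $a\geq b\geq d+2$, $c=b-d-1$ and $\eta_0\in\N\cup\{\infty\}$. Put $\ell=a-d+\eta_0$ if $\eta_0$ is finite, and let $\ell>a$ be irrational otherwise. Take $q=1$ and
\[
A_0=\{0,1,\dots,a-d-1\}\cup\{\ell\},\qquad B_0=\{0,1,\dots,c\}\cup\{\ell\}.
\]
Then $|A|=a$, $|B|=b$ and $\eta(A,B)=\eta_0$. The set $A_0+kB_0$ consists of $(k+1)\ell$ and the blocks
\[
(k-j)\ell+\{0,1,\dots,a-d-1+jc\},\qquad 0\leq j\leq k.
\]
For irrational $\ell$ the blocks are disjoint. For integral $\ell$, block $0$ has at most $\ell$ terms, and for $j\geq1$ the terms of block $j$ beyond the first $\ell$ belong to block $j-1$. In both cases
\[
|A_0+kB_0|=1+\sum_{j=0}^k\big(a-d+\min\{\eta_0,jc\}\big).
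\]
Thus $\delta_k(A_0,B_0)=\sum_{j=1}^k\min\{\eta_0,jc\}$, and \eqref{pyramid} gives equality in \eqref{boundeq}.

If $\eta_0<(c-3)/3$, then \eqref{range} holds and the right side of \eqref{error} is $\eta_0$. By Corollary~\ref{critical}, every critical pair $(A^*,B)$ has $|A^*|\geq \ell+d=|A|+\eta_0$. So \eqref{error} is sharp as well.

\medskip
\noindent\emph{The hypotheses of Theorem~\ref{stability}.}
Take $q=2$ and $A_0=B_0=\{0,\dots,s\}\times\{0,1,2\}$ with $s\geq2$. From $|nB_0|=(sn+1)(2n+1)$ we get $\delta_k(B_0,B_0)=(s-1)\binom{k+1}2$, so
\[
\delta_k(B,B)=(s-1)\binom{d+k-1}{d}=\frac{|B|-d-4}{3}\binom{d+k-1}{d}.
\]
For the exceptional set, $|nB_0|=\binom{3n+2}{2}$ gives $\delta_k(B,B)=\binom{d+k-1}{d}$, which satisfies \eqref{range}.

Neither set lies on $d$ parallel lines. Indeed, a $d$-dimensional set on $d$ parallel lines projects onto the vertices of a $(d-1)$-simplex, so it lies in the edges of its convex hull. In both examples $e_1+e_2$ lies on no edge.

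\section{Some facts about generic polynomials}
\label{secgeneric}

For a commutative ring $Q$ and any $X\subset\R^d$, let $Q\sn{X}$ be the module of finite sums $\sum_{p\in X}q_px^p$ with $q_p\in Q$. We multiply by the rule $x^px^{p'}=x^{p+p'}$. If $Q$ is a domain and $X$ is a subgroup, then $Q\sn X$ is a domain, because $X$ is torsion-free.

Let $T$ be a finite set of indeterminates, and let $K=\C(T)$. Given $d$-dimensional sets $C_1,\dots,C_d$, a \emph{generic sequence} with these supports is a sequence
\[
f_i=\sum_{b\in C_i}t_{i,b}\,x^b,\qquad i=1,\dots,d,
\]
in which the $t_{i,b}$ are distinct elements of $T$. For $0\leq r\leq d$, let $I_r$ be the ideal of $K\sn{\R^d}$ generated by $f_1,\dots,f_r$, and let $R_r=K\sn{\R^d}/I_r$.

\begin{lemma}
\label{elim}
Let $0\leq r\leq d$.
\begin{description}
\item{(i)} $R_r$ is a domain, and $f_{r+1}\neq0$ in $R_r$ if $r<d$.
\item{(ii)} If $b_i\in C_i$ and $M\subset\R^d$ satisfy $M+(C_i-b_i)\subset M$ for $i\leq r$, then
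\[
K\sn M\cap I_r=\sum_{i=1}^r f_i\,K\sn{M-b_i}.
\]
\end{description}
\end{lemma}

\begin{proof}
Fix $b_i\in C_i$, and put $s_i=t_{i,b_i}$, $g_i=x^{-b_i}f_i$ and $T'=T\setminus\{s_1,\dots,s_r\}$. The element $s_i-g_i$ involves only indeterminates from $T'$. Substituting it for $s_i$, for all $i\leq r$, defines a ring homomorphism
\[
\pi:\C[T]\sn{\R^d}\to\C[T']\sn{\R^d}
\]
with $\pi(g_i)=0$ for $i\leq r$. If $M$ is as in (ii), then multiplication by these $g_i$ preserves $\C[T]\sn M$. Expanding the substitution therefore gives
\begin{equation}
\label{division}
g-\pi(g)\in\sum_{i=1}^rg_i\,\C[T]\sn M\qquad\text{for }g\in\C[T]\sn M.
\end{equation}

We claim that $\pi$ is injective on $\C[T]$. Let $D_j$ be the $\C[T]$-linear derivation with $D_jx^p=p_jx^p$. Since each $C_i$ is $d$-dimensional, we can choose $b_i'\in C_i$ so that the vectors $b_i'-b_i$, $i\leq r$, are linearly independent. Setting $t_{i,b_i'}=1$ and all other indeterminates to zero shows that the $r\times d$ matrix $(D_jg_i)$ has rank $r$.

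Suppose that $0\neq q\in\C[T]$ satisfies $\pi(q)=0$, and take $q$ of least degree. It must involve some $s_i$. Applying $D_j$ gives $\sum_i\pi(\partial q/\partial s_i)D_jg_i=0$ for all $j$. Hence $\pi(\partial q/\partial s_i)=0$ for all $i$, contrary to the choice of $q$. This proves the claim.

It follows that $\pi$ extends to a homomorphism from $K\sn{\R^d}$ to the fraction field of $\C[T']\sn{\R^d}$. By \eqref{division} with $M=\R^d$, its kernel is $I_r$. Since $\pi(f_{r+1})=f_{r+1}$, we obtain (i). Clearing denominators and applying \eqref{division} gives the inclusion $\subset$ in (ii). The other inclusion is clear.
\end{proof}

The next proposition is the source of the hypothesis on convex hulls. Its proof follows the usual computation of cohomology for complete intersections in a toric variety, as in A.G. Khovanskii \cite{Kho} and W. Fulton \cite[Section 3.5]{Ful}. Our polytopes need not be rational, so we give the argument in full.

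\begin{prop}
\label{key}
Let $0\leq r<d$. If $g\in I_{r+1}$ and all exponents of $g$ lie in $[C_{r+1}]$, then $g\in Kf_{r+1}+I_r$.
\end{prop}

\begin{proof}
Let $\varphi_i(u)=\max_{b\in C_i}u\cdot b$. Let $N_1,\dots,N_\nu$ be the closed outer normal cones at the vertices of $[C_1]+\dots+[C_d]$. They cover $\R^d$. For non-empty $S\subset\{1,\dots,\nu\}$ and $n\in\Z^d$, put $N_S=\bigcap_{\alpha\in S}N_\alpha$ and
\[
M_S(n)=\Big\{p\in\R^d:\ u\cdot p+\sum_{i=1}^dn_i\varphi_i(u)\leq0\text{ for all }u\in N_S\Big\}.
\]
For each $S$ there are $b_i\in C_i$ with $\varphi_i(u)=u\cdot b_i$ on $N_S$. Then $M_S(n)+(C_i-b_i)\subset M_S(n)$ and $M_S(n)-b_i=M_S(n+e_i)$. Lemma~\ref{elim} gives
\begin{equation}
\label{local}
K\sn{M_S(n)}\cap I_j=\sum_{i=1}^jf_i\,K\sn{M_S(n+e_i)}\qquad\text{for }0\leq j\leq d.
\end{equation}

Let $E^j_S(n)$ be the image of $K\sn{M_S(n)}$ in $R_j$. These spaces increase with $S$. They form a \v Cech complex $\mathcal C_j(n)$, whose term of degree $q$ is $\bigoplus_{|S|=q+1}E^j_S(n)$ and whose differential is the alternating sum of the inclusions. In particular,
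\[
H^0(\mathcal C_j(n))=\bigcap_{\alpha=1}^\nu E^j_{\{\alpha\}}(n)\subset R_j.
\]
By Lemma~\ref{elim} (i) and \eqref{local}, for $j<d$ we have an exact sequence of complexes
\begin{equation}
\label{exact}
0\longrightarrow\mathcal C_j(n+e_{j+1})\xrightarrow{\ f_{j+1}\ }\mathcal C_j(n)\longrightarrow\mathcal C_{j+1}(n)\longrightarrow0.
\end{equation}
We prove by induction on $j=0,\dots,d-1$ that
\begin{equation}
\label{vanish}
\begin{aligned}
H^0(\mathcal C_j(0))&=K,\\
H^q(\mathcal C_j(n))&=0\quad\text{for } n\in\N^d\setminus\{0\}\text{ and } q<d-j.
\end{aligned}
\end{equation}

Let $j=0$. The first statement holds because $\bigcap_\alpha M_{\{\alpha\}}(0)=\{0\}$. For the second, note that $\mathcal C_0(n)$ is a direct sum of subcomplexes, one for each monomial $x^p$. Fix $p$, and put
\[
\varphi(u)=u\cdot p+\sum_in_i\varphi_i(u),\qquad Y=\{u:\varphi(u)=1\}.
\]
The sets $N_\alpha\cap Y$ are convex polyhedra covering $Y$; let $\mathcal N$ be their nerve. We have $p\in M_S(n)$ exactly when $S\notin\mathcal N$. Thus the subcomplex of $x^p$ is the cochain complex of the full simplex on $\{1,\dots,\nu\}$ relative to $\mathcal N$. By the nerve theorem, its $q$th cohomology is $\widetilde H^{q-1}(Y;K)$.

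Now $\varphi$ is the support function of a $d$-dimensional polytope, so $\varphi(u)+\varphi(-u)>0$ for $u\neq0$. Hence the $d$-dimensional convex polyhedron $\{\varphi\leq1\}$ contains no line. Its boundary $Y$ is therefore homeomorphic to $\R^{d-1}$ or to the $(d-1)$-sphere. In both cases $\widetilde H^{q-1}(Y;K)=0$ for $q<d$.

Assume \eqref{vanish} for some $j\leq d-2$, and let $n\in\N^d$ and $q<d-j-1$. Then $H^{q+1}(\mathcal C_j(n+e_{j+1}))=0$, so \eqref{exact} shows that $H^q(\mathcal C_j(n))\to H^q(\mathcal C_{j+1}(n))$ is onto. This gives both statements for $j+1$.

Finally, in the domain $R_r$ we have $g=f_{r+1}y$ for a unique $y$. The hypothesis on $g$ gives $g\in K\sn{M_{\{\alpha\}}(-e_{r+1})}$ for every $\alpha$. By \eqref{local} with $j=r+1$, we get $y\in E^r_{\{\alpha\}}(0)$ for every $\alpha$. Thus $y\in H^0(\mathcal C_r(0))=K$.
\end{proof}

For finite $X\subset\R^d$, let $\rho_r(X)$ be the dimension over $K$ of the image of $K\sn X$ in $R_r$. It is monotone in $X$. It is also invariant under translations of $X$, because monomials are units.

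\begin{coro}
\label{rank}
Let $A\subset[C_1]\cap\dots\cap[C_d]$ and $0\leq r\leq d$.
\begin{description}
\item{(i)} $\rho_r(A)\geq|A|-r$.
\item{(ii)} If $C_1\not\subset A$, then $\rho_1(A)=|A|$.
\item{(iii)} If $C_1=\dots=C_d=B$ and $A\cap B=\emptyset$, then $\rho_r(A)=|A|$.
\end{description}
\end{coro}

\begin{proof}
By Proposition~\ref{key}, the kernel of $R_j\to R_{j+1}$ meets the image of $K\sn A$ in a subspace of $Kf_{j+1}$. This gives (i). It also gives (ii), since in that case $f_1\notin K\sn A$. In case (iii), repeated use of the proposition shows that
\[
K\sn A\cap I_r\subset Kf_1+\dots+Kf_r\subset K\sn B,
\]
so $K\sn A\cap I_r=0$.
\end{proof}

\section{Proof of the inequalities in Theorem~\ref{different}}
\label{secineq}

Let $A,B_1,\dots,B_k$ be as in Theorem~\ref{different}. Put $X_0=A$ and $X_j=X_{j-1}+B_j$. Using distinct indeterminates throughout, let
\[
f_{r,i}=\sum_{b\in B_i}t_{r,i,b}\,x^b\qquad(1\leq r\leq d,\ 1\leq i\leq k).
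\]
Let $\mathcal J$ be the set of sequences $J=(i_1,\dots,i_r)$ with $1\leq r\leq d$ and $k\geq i_1\geq\dots\geq i_r\geq1$, and write $|J|=r$. For each $J$, the polynomials $f_{1,i_1},\dots,f_{r,i_r}$ begin a generic sequence. We denote the corresponding $R_r$ and $\rho_r$ by $R_J$ and $\rho_J$. For the empty sequence we have $\rho_\emptyset(X)=|X|$. For $J\in\mathcal J$, define
\[
\varepsilon_J=\begin{cases}
\rho_J(A)-|A|+|J|&\text{if }|J|<d,\\
\rho_J(X_{i_d})-|A|+d&\text{if }|J|=d.
\end{cases}
\]
Each $X_j$ contains a translate of $A$, so $\varepsilon_J\geq0$ by Corollary~\ref{rank} (i).

\begin{lemma}
\label{recursion}
For $j=1,\dots,k$ we have
\[
\delta(A;B_1,\dots,B_j)\geq\delta(A;B_1,\dots,B_{j-1})+\sum_{J\in\mathcal J,\ i_1=j}\varepsilon_J,
\]
where the first term on the right is zero for $j=1$.
\end{lemma}

\begin{proof}
Suppose that $J$ is a possibly empty sequence, and that appending $i$ to it gives a sequence $Ji\in\mathcal J$. The image of $K\sn{X_i}$ in $R_J$ maps onto its image in $R_{Ji}$. The kernel contains the image of $f_{|J|+1,i}K\sn{X_{i-1}}$, which has dimension $\rho_J(X_{i-1})$ by Lemma~\ref{elim} (i). Hence
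\begin{equation}
\label{step}
\rho_J(X_i)\geq\rho_J(X_{i-1})+\rho_{Ji}(X_i).
\end{equation}
If $J\in\mathcal J$ has last entry $l$ and $|J|<d$, summing \eqref{step} over $i\leq l$ yields
\[
\rho_J(X_l)\geq\rho_J(A)+\sum_{i=1}^l\rho_{Ji}(X_i).
\]
We start from \eqref{step} for the empty sequence, and apply the last inequality until the sequences reach length $d$. The result is
\[
|X_j|-|X_{j-1}|\geq\rho_{(j)}(X_j)\geq\sum_{J\in\mathcal J,\ i_1=j}\big(|A|-|J|+\varepsilon_J\big).
\]
There are $\binom{j+r-1}{r}$ sequences of length $r$ in $\mathcal J$ with $i_1\leq j$. Therefore
\begin{align*}
|A|+\sum_{J\in\mathcal J,\ i_1\leq j}(|A|-|J|)&=\sum_{r=0}^d\binom{j+r-1}{r}(|A|-r)\\
&=\binom{d+j}{j}|A|-j\binom{d+j}{j+1}.
\end{align*}
Subtracting the same identity for $j-1$, in which both ends equal $|A|$ if $j=1$, completes the proof.
\end{proof}

Summing over $j$, we obtain
\begin{equation}
\label{total}
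\delta(A;B_1,\dots,B_k)\geq\sum_{J\in\mathcal J}\varepsilon_J\geq0,
\end{equation}
which proves \eqref{differenteq}. The lemma also gives $\delta(A;B_1,\dots,B_k)\geq\delta_1(A,B_1)$. The order of the summands is arbitrary, so \eqref{monotone} follows.

\section{Proof of Theorem~\ref{bound}}
\label{secbound}

In this section all supports equal $B$. Translating $A$ and $B$ together, we assume that $0\in B$, and we write $\Lambda=\Lambda(B)$. Fix a generic sequence $f_1,\dots,f_d$. By Lemma~\ref{elim} with $M=\Lambda$ and $b_i=0$, the ring $K\sn\Lambda/(f_1,\dots,f_d)$ is a subring of the domain $R_d$. Let $L$ be its fraction field.

We use the following two results.
\begin{itemize}
\item A.G. Kouchnirenko \cite{Kou}: if $B\subset\Z^d$ is $d$-dimensional, then $d$ Laurent polynomials with support $B$ and general complex coefficients have exactly $d!\operatorname{vol}[B]$ common zeros in $(\C^*)^d$.
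\item X.-D. Hou, K.H. Leung and Q. Xiang \cite{HLX}: let $K\subset L$ be fields of characteristic zero, and let $U,V\subset L$ be non-zero $K$-subspaces of finite dimension. Let $UV$ be the span of their products, and let $H=\{y\in L:yUV\subset UV\}$, which is a finite extension of $K$. Then $\dim UV\geq\dim U+\dim V-[H:K]$.
\end{itemize}

Part (ii) of the next lemma is an algebraic form of the standard double transitivity argument behind the uniform position principle.

\begin{lemma}
\label{field}
The extension $K\subset L$ has the following properties.
\begin{description}
\item{(i)} $[L:K]=v(B)$.
\item{(ii)} Every intermediate field of finite degree over $K$ equals $K$ or $L$.
\end{description}
\end{lemma}

\begin{proof}
The map $\pi$ from the proof of Lemma~\ref{elim} identifies $L$ with the fraction field of $\C[T']\sn\Lambda$. So the transcendence degree of $L$ over $K$ is $\operatorname{rank}\Lambda-d$, and (i) holds if this is positive. Otherwise we may take $\Lambda=\Z^d$. Then $L$ is the function field of the irreducible variety $\{f_1=\dots=f_d=0\}\subset\C^T\times(\C^*)^d$. The degree $[L:K]$ is the size of a general fibre of its projection to $\C^T$, which is $v(B)$ by Kouchnirenko's theorem.

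If (ii) fails, there is an $\alpha\in L\setminus K$, algebraic over $K$, with $K(\alpha)\neq L$. Let $\Omega$ be an algebraic closure of $L$. As the characteristic is zero, there are $K$-embeddings $\sigma,\tau:L\to\Omega$ such that $\sigma(\alpha)\neq\alpha$, while $\tau$ fixes $\alpha$ but not all of $L$. The monomials $x^b$, $b\in B$, generate $L$ over $K$. So the elements of the complex vector space $\C\sn B$ whose images are fixed by $\sigma$ form a proper subspace, and likewise for $\tau$. Choose $z\in\C\sn B$ outside both subspaces.

Extend $1,z$ to a basis of $\C\sn B$. After an invertible linear change of indeterminates, the coefficients of $f_1,\dots,f_d$ in this basis are distinct elements of $T$. In the ring
\[
Q=\C[T]\otimes_\C\C\sn\Lambda\otimes_\C\C\sn\Lambda,
\]
let $z',z''$ and $f_i',f_i''$ be the two copies of $z$ and of $f_i$, and put $w=z''-z'$. The equations $f_i'=f_i''=0$ are linear in the coefficients of $1$ and $z$ in $f_i$, with determinant $w$. Hence $Q[1/w]/(f_i',f_i'':i\leq d)$ is a polynomial ring, in the remaining indeterminates, over the domain $(\C\sn\Lambda\otimes_\C\C\sn\Lambda)[1/w]$. The ring $D=(L\otimes_KL)[1/w]$ is a localization of this ring, so it has no zero divisors.

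By the choice of $z$, both maps $y\otimes y'\mapsto y\,\sigma(y')$ and $y\otimes y'\mapsto y\,\tau(y')$ extend to homomorphisms $D\to\Omega$. Let $p$ be the minimal polynomial of $\alpha$ over $K$, and write $p(X)-p(Y)=(X-Y)q(X,Y)$. In $D$ we have
\[
(\alpha\otimes1-1\otimes\alpha)\;q(\alpha\otimes1,1\otimes\alpha)=0.
\]
The first homomorphism sends the first factor to $\alpha-\sigma(\alpha)\neq0$. The second sends the second factor to $q(\alpha,\alpha)=p'(\alpha)\neq0$. So both factors are non-zero, a contradiction.
\end{proof}

\begin{lemma}
\label{growth}
If $A\subset\R^d$ has $m$ classes, then $\rho_d(A)\leq mv$, and
\[
\rho_d(A+jB)\geq\min\{mv,\ \rho_d(A)+jc\}\qquad\text{for }j\geq1.
\]
\end{lemma}

\begin{proof}
First let $m=1$. By translation invariance we may assume that $A\subset\Lambda$. Let $U$ and $V$ be the images of $K\sn A$ and $K\sn B$ in $L$. Then $\rho_d(A)=\dim U\leq v$ and $\rho_d(A+B)=\dim UV$. Corollary~\ref{rank} (i) gives $\dim V\geq|B|-d=c+1$.

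By Lemma~\ref{field}, the field $H$ in the theorem of Hou, Leung and Xiang is $K$ or $L$. In the first case $\dim UV\geq\dim U+c$. In the second case $UV=L$. This proves the inequality for $j=1$, and induction gives it for all $j$.

In general, $I_d$ is generated by elements of $K\sn\Lambda$, so it is homogeneous for the grading by $\R^d/\Lambda$. Thus $\rho_d$ is additive over classes. If $A_1,\dots,A_m$ are the classes of $A$, then $\rho_d(A)=\sum_i\rho_d(A_i)\leq mv$ and
\[
\rho_d(A+jB)\geq\sum_{i=1}^m\min\{v,\rho_d(A_i)+jc\}.
\]
The $i$th term is at least $\rho_d(A_i)$. Either all terms equal $v$, or one of them equals $\rho_d(A_i)+jc$. The lemma follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Corollary~\ref{rank} (i) and Lemma~\ref{growth} give $|A|-d\leq\rho_d(A)\leq mv$, so $\eta\geq0$. Apply \eqref{total} with $B_1=\dots=B_k=B$. If $|J|=d$ and $i_d=j$, the same two results give
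\[
\varepsilon_J\geq\min\{mv,\ |A|-d+jc\}-|A|+d=\min\{\eta,jc\}.
\]
There are $\binom{d+k-1-j}{d-1}$ such sequences, which proves \eqref{boundeq}. Sharpness was shown in Section~\ref{secdim1}.
\end{proof}

We record a variant for later use. For $k=1$, inequality \eqref{total} reads $|A+B|\geq\sum_{r=0}^{d-1}\rho_r(A)+\rho_d(A+B)$. So Corollary~\ref{rank} (iii) and Lemma~\ref{growth} give
\begin{equation}
\label{disjoint}
|A+B|\geq(d+1)|A|+\min\{mv-|A|,\,c\}\qquad\text{if }A\subset[B]\setminus B.
\end{equation}

\section{Lattice points and critical pairs}
\label{seccritical}

Suppose that $v=v(B)$ is finite. We choose coordinates so that $0\in B$ and $\Lambda=\Lambda(B)=\Z^d$, and we put $P=[B]$. To interpret $\eta$, we count the points of $nP$ in each coset $\gamma\in\R^d/\Lambda$. The construction is the one used for the non-negativity theorem of R.P. Stanley \cite{St80}.

\begin{lemma}
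\label{ehrhart}
For each coset $\gamma$ there are $h_0^\gamma,\dots,h_{d+1}^\gamma\in\N$ such that
\[
\sum_{n\geq0}|nP\cap\gamma|\,z^n=\frac{\sum_jh_j^\gamma z^j}{(1-z)^{d+1}},\qquad
\sum_jh^\gamma_j=v,\qquad
\sum_jjh_j^\gamma\geq\sum_jjh_j^\Lambda.
\]
\end{lemma}

\begin{proof}
A triangulation of $P$ into lattice simplices divides the cone over $P\times\{1\}$ into simplicial cones. Fix a generic interior point of the whole cone. From each simplicial cone, remove the facets whose hyperplanes separate it from that point. The resulting half-open cones partition the whole cone. No boundary facet is removed, and each interior facet is removed from exactly one of its two cones.

Consider one of these cones, with generators $w_0,\dots,w_d\in\Z^d\times\{1\}$. Let $\Pi$ consist of the points $\sum\lambda_iw_i$, where $\lambda_i\in(0,1]$ if the facet opposite $w_i$ was removed, and $\lambda_i\in[0,1)$ otherwise. The translates of $\Pi$ by $\sum\N w_i$ partition the half-open cone. The points of $\Pi\cap(\gamma\times\Z)$ represent $\gamma\times\Z$ modulo $\sum\Z w_i$, so their number is the normalized volume of the simplex. Define $h_j^\gamma$ as the sum of $|\Pi\cap(\gamma\times\{j\})|$ over all the cones. The first two statements follow.

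The quantity $\sum_jjh_j^\gamma$ is the sum of $\lambda_0+\dots+\lambda_d$ over all the points just counted. Fix a cone and an index $i$. Let $F$ be the facet of the simplex opposite $w_i$, and let $v_F$ be its normalized volume in its own lattice. Write $\lambda_i=\psi/q$, where $\psi$ is a primitive integral linear form and $q=\psi(w_i)>0$. The simplex then has normalized volume $qv_F$.

We have $\psi(\gamma\times\Z)=\theta+\Z$, where we choose $\theta\in(0,1]$ if the facet was removed, and $\theta\in[0,1)$ otherwise. The form $\psi$ induces a surjective homomorphism from $\Z^{d+1}/\sum\Z w_j$ to $\Z/q\Z$. So on $\Pi\cap(\gamma\times\Z)$ it takes each of the values $\theta,\theta+1,\dots,\theta+q-1$ exactly $v_F$ times. The sum of $\lambda_i$ over these points is therefore
\[
v_F\Big(\theta+\frac{q-1}2\Big).
\]
Only $\theta$ depends on $\gamma$. For an interior facet the two forms $\psi$ are opposite, so the two values of $\theta$ add up to $1$ for every $\gamma$. For a boundary facet $\theta\geq0$, with equality if $\gamma=\Lambda$. This proves the last statement.
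\end{proof}

We have $h_0^\Lambda=1$, and $h_0^\gamma=0$ for $\gamma\neq\Lambda$. Put $g_\gamma=\sum_{j\geq2}h_j^\gamma$. Comparing coefficients gives
\begin{align}
\label{first}
|P\cap\gamma|&=(d+1)h_0^\gamma+h_1^\gamma=v+dh_0^\gamma-g_\gamma,\\
\label{second}
|2P\cap\gamma|&=(d+1)|P\cap\gamma|-\binom{d+1}2h_0^\gamma+h_2^\gamma.
\end{align}
For $A\subset P$, let $\Gamma$ be the set of cosets meeting $A$, and let $\bar A=(A+\Lambda)\cap P$. Summing \eqref{first} over $\Gamma$ yields
\begin{equation}
\label{eta}
\eta(A,B)=|\bar A\setminus A|+\sum_{\gamma\in\Gamma}g_\gamma+
\begin{cases}0&\text{if }\Lambda\in\Gamma,\\ d&\text{if }\Lambda\notin\Gamma.\end{cases}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{critical}]
Suppose that $\eta=0$. Then $v$ is finite, and \eqref{eta} shows that $A=\bar A$, that $\Lambda\in\Gamma$, and that $g_\gamma=0$ for all $\gamma\in\Gamma$. In particular $B\subset A$. By Lemma~\ref{ehrhart} and \eqref{first},
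\[
|A+kB|\leq\sum_{\gamma\in\Gamma}|(k+1)P\cap\gamma|=\binom{d+k+1}{d}+(|A|-d-1)\binom{d+k}{d}.
\]
This is the lower bound \eqref{altbound}, so the pair is $k$-critical.

Conversely, let $\delta_k(A,B)=0$. If $c\geq1$, then Theorem~\ref{bound} gives $\eta=0$. If $c=0$, then $v=1$. By \eqref{total} we have $\varepsilon_{(1)}=0$, so $B\subset A$ by Corollary~\ref{rank} (ii). Thus one class of $A$ has at least $d+1$ points, whence $|A|\geq m+d$. As $\eta\geq0$, we again get $\eta=0$.
\end{proof}

\begin{proof}[Proof of the equality case in Theorem~\ref{different}]
If equality holds in \eqref{differenteq}, then every $(A,B_i)$ is $1$-critical by \eqref{monotone}.

Conversely, suppose that all these pairs are $1$-critical. Then $B_i\subset A\subset[B_i]$, so each $B_i$ contains the vertex set $V$ of $[A]$. Since $A+V\subset A+B_i$ and $\delta_1(A,V)\geq0=\delta_1(A,B_i)$, we have $A+B_i=A+V$. In particular, $(A,V)$ is $1$-critical, and hence $k$-critical by Corollary~\ref{critical}. Replacing the summands one at a time gives $A+B_1+\dots+B_k=A+kV$, so equality holds in \eqref{differenteq}.
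\end{proof}

\section{Proof of Theorem~\ref{stability}}
\label{secstability}

We need two results on a $d$-dimensional lattice polytope $P$. They are stated in terms of the numbers $h_j=h_j^\Lambda$, which form the usual $h^*$-vector of $P$. Equivalence is by affine maps preserving the lattice.
\begin{itemize}
\item J. Treutlein \cite{Tre}, extending Scott's inequality for polygons: if $h_2\geq1$ and $h_j=0$ for $j\geq3$, then either $h_1\leq3h_2+3$, or $P$ is equivalent to $[0,3e_1,3e_2,e_3,\dots,e_d]$. In the latter case $h_1=7$ and $h_2=1$.
\item V. Batyrev and B. Nill \cite{BN}: if $h_j=0$ for $j\geq2$, then $P$ is equivalent either to $[0,2e_1,2e_2,e_3,\dots,e_d]$, for which $h_1=3$, or to a \emph{Lawrence prism}. A Lawrence prism is the convex hull of segments
\[
E_i=[u_i,u_i+\ell_ie_d],\qquad i=1,\dots,d,
\]
where $\{u_1,\dots,u_d\}=\{0,e_1,\dots,e_{d-1}\}$ and $\ell_1\geq\dots\geq\ell_d\geq0$ are integers. Its normalized volume is $\ell_1+\dots+\ell_d$.
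\end{itemize}

Let $A$ and $B$ satisfy the hypotheses of Theorem~\ref{stability}. The binomial coefficients in \eqref{boundeq} add up to $\binom{d+k-1}{d}$, so
\[
\min\{\eta,c\}\leq\delta_k(A,B)\Big/\binom{d+k-1}{d}<\frac{c-3}3.
\]
The minimum cannot be $c$. Therefore
\begin{equation}
\label{small}
\eta\leq\delta_k(A,B)\Big/\binom{d+k-1}{d}\qquad\text{and}\qquad c\geq3\eta+4.
\end{equation}
In particular $v$ is finite, and we use the notation of Section~\ref{seccritical}. Since $B\subset P\cap\Lambda$, we have $v-1\geq h_1\geq c$.

\begin{lemma}
\label{prism}
The polytope $P$ is equivalent to a Lawrence prism.
\end{lemma}

\begin{proof}
Let $\gamma$ be a coset meeting $P$, and put $X=P\cap\gamma$. We apply Theorem~\ref{bound} to $(X,B)$ if $\gamma=\Lambda$, and \eqref{disjoint} otherwise. By \eqref{first}, both cases give
\[
|X+B|\geq(d+1)|X|-\binom{d+1}2h_0^\gamma+\min\{g_\gamma,c\}.
\]
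As $X+B\subset2P\cap\gamma$, it follows from \eqref{second} that $h_2^\gamma\geq\min\{g_\gamma,c\}$. Consequently,
\begin{equation}
\label{degreetwo}
g_\gamma\leq c\quad\text{implies}\quad h_j^\gamma=0\text{ for all }j\geq3.
\end{equation}

Next we show that $g_\Lambda\leq\eta$. If $\Lambda\in\Gamma$, this follows from \eqref{eta}. Otherwise take any $\gamma\in\Gamma$. Then $h_0^\gamma=0$, and $g_\gamma\leq\eta-d\leq c$ by \eqref{eta}. Lemma~\ref{ehrhart} and \eqref{degreetwo} give
\[
g_\Lambda-1\leq\sum_j(j-1)h_j\leq\sum_j(j-1)h_j^\gamma=g_\gamma\leq\eta-d,
\]
so again $g_\Lambda\leq\eta$.

By \eqref{degreetwo} and \eqref{small}, we now have $h_j=0$ for $j\geq3$, and
\[
h_1\geq c\geq3\eta+4\geq3h_2+4.
\]
Suppose that $h_2\geq1$. Treutlein's theorem shows that $P$ is equivalent to $[0,3e_1,3e_2,e_3,\dots,e_d]$, and then $h_1=c=7$. This means that $B=P\cap\Lambda$, so $B$ is exceptional, contrary to our assumption. Hence $h_2=0$. Since $h_1\geq4$, the theorem of Batyrev and Nill leaves only the Lawrence prism.
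\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
By Lemma~\ref{prism} we may assume that $P=[E]$, where $E=E_1\cup\dots\cup E_d$ is as above, and still $B\subset\Lambda=\Z^d$. For $\theta\in[0,1)$, let $\gamma_\theta=\theta e_d+\Z^d$. The set $P\cap\gamma_\theta$ lies in $E$. It has $v+d$ points if $\theta=0$, and $v$ points otherwise.

Suppose that $\gamma\in\Gamma$ is not of the form $\gamma_\theta$, so that $d\geq2$. A coset of $\Z^{d-1}$ other than $\Z^{d-1}$ itself meets the simplex $[u_1,\dots,u_d]$ in at most one point, and that point is not a vertex. Hence $P\cap\gamma$ is an arithmetic progression with difference $e_d$, lying over a point $\sum\mu_iu_i$ with at least two positive barycentric coordinates $\mu_i$. The chord of $P$ over this point has length $\sum\mu_i\ell_i\leq\ell_1$.

We claim that $|P\cap\gamma|\leq\ell_1$. Otherwise the chord has length exactly $\ell_1$, which forces $\ell_2=\ell_1$. Then \eqref{eta} and \eqref{first} give
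\[
v-\eta\leq v-g_\gamma=|P\cap\gamma|=\ell_1+1\leq\frac v2+1.
\]
Thus $v\leq2\eta+2$, whereas $v\geq c+1\geq3\eta+5$. This proves the claim.

It follows that the class $A\cap\gamma$ can be translated into $E_1\cap\gamma_\theta$ for any $\theta\in(0,1)$. We do this for all such classes, each time choosing a coset $\gamma_\theta$ that is not yet occupied. Now every class lies in some $E\cap\gamma_\theta$. If no class lies in $\gamma_0$, we take one class, say in $\gamma_\theta$, and translate it by $-\theta e_d$; it remains in $E$.

We have obtained a rearrangement $A'\subset E$ of $A$ that meets exactly $m$ of the cosets $\gamma_\theta$, one of them being $\gamma_0$. Let $A^*=(A'+\Lambda)\cap P$. Then $A'\cup B\subset A^*\subset E$ and $|A^*|=mv+d$. So $(A^*,B)$ is $k$-critical by Corollary~\ref{critical}. Moreover $|A^*\setminus A'|=\eta$, and \eqref{error} follows from \eqref{small}.

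If $A\subset\Lambda$, then no class has been moved, and $A^*=E\cap\Z^d$ is a union of $d$ arithmetic progressions with difference $e_d$.
\end{proof}

Finally, we show that the rearrangement is needed. Let $d=2$, let $n$ be large, and take
\[
B=\{e_1\}\cup\{0,e_2,\dots,ne_2\},\qquad A=B\cup\Big\{\frac3{2n}e_1+je_2:\ 0\leq j\leq n-2\Big\}.
\]
Then $\delta_1(A,B)=1$. The coset $\gamma$ of the second class meets $[B]$ in only $n-1=v-1$ points, so $g_\gamma=1$. By \eqref{eta} and Corollary~\ref{critical}, no critical pair $(A^*,B)$ has $A\subset A^*$.

\begin{thebibliography}{99}

\bibitem{BN} V. Batyrev, B. Nill: Multiples of lattice polytopes without interior lattice points. Mosc. Math. J. 7 (2007), 195--207.

\bibitem{BSS} K.J. B\"or\"oczky, F. Santos, O. Serra: On sumsets and convex hull. Discrete Comput. Geom. 52 (2014), 705--729; arXiv:1307.6316.

\bibitem{Fre} G.A. Freiman: Foundations of a structural theory of set addition. Amer. Math. Soc., 1973.

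\bibitem{Ful} W. Fulton: Introduction to toric varieties. Princeton Univ. Press, 1993.

\bibitem{Gry} D. Grynkiewicz: Planar subsets with small doubling. Q. J. Math. 68 (2017), 161--192.

\bibitem{GS} D. Grynkiewicz, O. Serra: Properties of two-dimensional sets with small sumset. J. Combin. Theory Ser. A 117 (2010), 164--188.

\bibitem{HZ} D. Han, Q. Zhong: How iterated sumsets grow under the assumption of small doubling. arXiv:2610.15069.

\bibitem{Har} J. Harris: A bound on the geometric genus of projective varieties. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 35--68.

\bibitem{HKN} J. Hofscheier, L. Katth\"an, B. Nill: Spanning lattice polytopes and the uniform position principle. arXiv:1711.09512.

\bibitem{HLX} X.-D. Hou, K.H. Leung, Q. Xiang: A generalization of an addition theorem of Kneser. J. Number Theory 97 (2002), 1--9.

\bibitem{Kho} A.G. Khovanskii: Newton polyhedra and toroidal varieties. Funct. Anal. Appl. 11 (1977), 289--296.

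\bibitem{Kou} A.G. Kouchnirenko: Poly\`edres de Newton et nombres de Milnor. Invent. Math. 32 (1976), 1--31.

\bibitem{Lev} V.F. Lev: Structure theorem for multiple addition and the Frobenius problem. J. Number Theory 58 (1996), 79--88; Addendum, ibid. 65 (1997), 96--100.

\bibitem{LS} V.F. Lev, P.Y. Smeliansky: On addition of two distinct sets of integers. Acta Arith. 70 (1995), 85--91.

\bibitem{MR} M. Matolcsi, I.Z. Ruzsa: Sumsets and the convex hull. In: Additive number theory, Springer, 2010, 221--227; arXiv:0810.1485.

\bibitem{Sta} Y.V. Stanchescu: The structure of $d$-dimensional sets with small sumset. J. Number Theory 130 (2010), 289--303.

\bibitem{St80} R.P. Stanley: Decompositions of rational convex polytopes. Ann. Discrete Math. 6 (1980), 333--342.

\bibitem{St91} R.P. Stanley: On the Hilbert function of a graded Cohen--Macaulay domain. J. Pure Appl. Algebra 73 (1991), 307--314.

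\bibitem{Tre} J. Treutlein: Lattice polytopes of degree 2. J. Combin. Theory Ser. A 117 (2010), 354--360; arXiv:0706.4178.

\end{thebibliography}

\end{document}
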